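\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\x}{\times}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\up}[1]{{}^{*}#1}
\DeclareMathOperator{\Mfd}{Mfd}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On strongly inflexible aspherical manifolds}
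\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented manifold is strongly inflexible if the maps into it from any one manifold have only finitely many degrees. We decide this property, in every dimension, for the aspherical manifolds whose fundamental group is virtually compact special. Such a manifold is strongly inflexible if and only if it is inflexible, if and only if no finite index subgroup of its fundamental group has nontrivial centre. Its simplicial volume is allowed to vanish. The result follows from a finiteness theorem for all homology classes of virtually compact special groups. That theorem identifies the classes on which every finite functorial seminorm vanishes: they are the linear combinations of images of products $S^1\x Y$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\Mfd_N$ for the class of $N$-manifolds that are closed, connected and oriented. A pair $M',M\in\Mfd_N$ determines the set of integers
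$$
\deg(M',M):=\{\deg(f)\mid f\colon M'\to M \text{ continuous}\},
$$
and we shorten $\deg(M,M)$ to $\deg(M)$. In the terminology of Crowley and L\"oh \cite{CL}, $M$ is \emph{inflexible} when $\deg(M)$ is finite, and \emph{strongly inflexible} when $\deg(M',M)$ is finite for each $M'\in\Mfd_N$.

The stronger property is the one measured by Gromov's functorial seminorms. A \emph{finite functorial seminorm} in degree $N$ puts a real valued seminorm on $H_N(X;\R)$ for every space $X$, in such a way that continuous maps do not increase it. A manifold is strongly inflexible precisely when one of these seminorms is nonzero on its fundamental class \cite[Section 7]{CL}. This leads to two problems. The first is to decide which manifolds are strongly inflexible. The second is to find, for a given space, the classes on which all finite functorial seminorms vanish. Gromov raised the second problem for simply-connected spaces \cite[5.35]{Gro99}. Costoya, Mu\~noz and Viruel approach the first one for simply-connected manifolds through Sullivan models, and show that positive weights obstruct strong inflexibility \cite[Theorem A]{CMV}. Here we study both problems at the opposite extreme, for aspherical spaces.

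In dimension three the first problem goes back to Reznikov \cite{Re} and Wang \cite{Wa}, and it was solved by Derbez, Sun and Wang \cite{DW,DSW}. The delicate case is that of graph manifolds. Their simplicial volume is zero, and finiteness is obtained from the Seifert volume \cite{BG} of finite covers. In higher dimensions the usual tools are again the simplicial volume \cite{Gro82,Mi} and the volumes of representations in Lie groups \cite{DLSW}; see \cite{Neo} for self-maps of circle bundles. These tools give sufficient conditions, which are hard to verify for a nonpositively curved manifold containing many flats.

There is one evident source of unbounded degrees. A product $S^1\x Y$ has self-maps of every degree. For a space $X$, let
$$
L_N(X)\subset H_N(X;\Q)
$$
be the span of the classes $f_*[S^1\x Y]$, with $Y\in\Mfd_{N-1}$ and $f\colon S^1\x Y\to X$. We prove that there is no other source when $X$ is the classifying space of a virtually compact special group, in the sense of Haglund and Wise \cite{HW}. These groups include the right-angled Artin and Coxeter groups, their convex cocompact subgroups, and all cubulated hyperbolic groups \cite{Ag}.

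\begin{thmx}[Theorem \ref{thm:finite} and Corollary \ref{cor:seminorm}]\label{thm:A}
Let $\G$ be a virtually compact special group and let $N\geq 1$. For every $M'\in\Mfd_N$, the classes $f_*[M']$, where $f$ ranges over all maps $M'\to B\G$, lie in finitely many cosets of $L_N(B\G)$. Consequently, all finite functorial seminorms vanish on a class $\alpha\in H_N(B\G;\R)$ if and only if $\alpha\in L_N(B\G)\otimes\R$.
\end{thmx}

For hyperbolic groups this can be deduced from bounded cohomology \cite{Mi}. In general it cannot, because the $l^1$-seminorm may vanish outside $L_N(B\G)\otimes \R$. Theorem \ref{thm:A} settles the first problem for the corresponding manifolds:

\begin{thmx}[Theorem \ref{thm:aspherical}]\label{thm:B}
Let $M\in\Mfd_N$ be aspherical, with virtually compact special fundamental group. The following are equivalent:
\begin{enumerate}
\item $M$ is strongly inflexible.
\item $M$ is inflexible.
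\item No product $S^1\x Y$ admits a map of nonzero degree to $M$.
\item Every finite index subgroup of $\pi_1(M)$ has trivial centre.
\end{enumerate}
\end{thmx}

For instance, the real moment-angle manifold of a flag sphere is strongly inflexible if and only if the sphere is not a suspension (Corollary \ref{cor:reflection}). In each dimension $N\geq3$ this covers manifolds with zero simplicial volume (Example \ref{ex:flip}). We also extend to connected sums the criterion known in dimension three (Corollary \ref{cor:sums}).

The proof of Theorem \ref{thm:A} differentiates the degree. It is enough to treat finite index subgroups of a right-angled Artin group. An infinite sequence of maps from $M'$ gives a cycle with coefficients in an ultrapower $\up{\Q}$. We show that this cycle can be taken to be a \emph{finite} sum of products of long commuting words (Sections \ref{sec:paths} and \ref{sec:boxes}). An infinite degree is transcendental over $\Q$, so some derivation of the field $\up{\Q}$ is nonzero on it. On the other hand, a derivation turns a path into a $1$-cycle. By the Leibniz rule, and after sorting the terms by the letters that they use (Section \ref{sec:derivatives}), the derivative of our cycle lies in $L_N\otimes\up{\Q}$.

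Proving finiteness through the vanishing of a derivative is the principle behind the rigidity of Cheeger--Simons classes \cite{CS}, and derivations of a field play a similar role in scissors congruence \cite{Du}. First order deformations also appear in the dot algebras of \cite{CMV}. Following overlapping words to obtain linear relations is an idea of Makanin \cite{Ma}, developed for right-angled Artin groups in \cite{CK}. We use none of that machinery.

Some hypothesis on the group is needed. The Heisenberg $3$-manifold has self-maps of unbounded degree, although it is not dominated by a product \cite{KN}. We expect nonpositive curvature to suffice, but our argument does not reach that far:

\begin{conjecture}
The four conditions of Theorem \ref{thm:B} are equivalent for every $M\in\Mfd_N$ with a locally $\mathrm{CAT}(0)$ metric.
\end{conjecture}

\section{Circular classes}\label{sec:circular}

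Chains and homology have rational coefficients unless others are displayed. We call the elements of $L_N(X)$ \emph{circular classes}. Continuous maps preserve them. In this section we reduce Theorem \ref{thm:A} to certain finite covers of Salvetti complexes, and we fix the notation for the rest of the paper.

\begin{definition}\label{def:finite}
A group $\G$ has the finiteness property if, for every $N\geq1$, every finite connected CW-complex $P$ and every $z\in H_N(P)$, the set $\{f_*z\mid f\colon P\to B\G\}$ has finite image in $H_N(B\G)/L_N(B\G)$.
\end{definition}

\begin{lemma}\label{lem:inherit}
Let $\G_0$ have the finiteness property. Then so does every retract of $\G_0$, and every group containing $\G_0$ with finite index.
\end{lemma}

\begin{proof}
If $i\colon B\G\to B\G_0$ has a left homotopy inverse $r$, then $f_*z=r_*(if)_*z$. This proves the first claim.

Let $\G_0$ have index $m$ in $\G$, and let $\iota\colon B\G_0\to B\G$ be the covering. Since $\pi_1(P)$ is finitely generated, the intersection of its subgroups of index at most $m$ defines a finite covering $q\colon P_0\to P$. By transfer, $z=q_*z_0$ for some $z_0\in H_N(P_0)$. For every $f\colon P\to B\G$, the map $fq$ lifts to $f_0\colon P_0\to B\G_0$. Hence $f_*z=\iota_*f_{0*}z_0$, and the second claim follows.
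\end{proof}

Let $A$ be the right-angled Artin group of a finite graph with vertex set $S$. Thus $A$ is generated by $S$, and adjacent generators commute. For $J\subset S$, let $A_J$ be the subgroup generated by $J$, let $\rho_J\colon A\to A_J$ be the retraction that kills $S\setminus J$, and put
$$
J^\perp:=\{s\in S\mid s\text{ is adjacent to every element of }J\}.
$$
Two subsets $I,J$ are \emph{orthogonal} if $I\subset J^\perp$. In that case they are disjoint and $A_{I\cup J}=A_I\x A_J$. The \emph{support} of a word is the set of generators occurring in it. The support of an element of $A$ is that of any shortest word representing it.

Let $\tX$ be the universal cover of the Salvetti complex of $A$. It is a $\mathrm{CAT}(0)$ cube complex with vertex set $A$, on which $A$ acts freely from the left. The edge from $x$ to $xs$ has label $s$, and pairwise adjacent generators span a cube at every vertex. Each coset $xA_J$ spans a convex subcomplex, which we denote in the same way.

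A compact cube complex is \emph{special} if it has a local isometry to a Salvetti complex. A group is \emph{virtually compact special} if it has a finite index subgroup that is the fundamental group of such a complex. We use the following consequence of canonical completion and retraction.

\begin{theorem}[{\cite[Section 6]{HW}}]\label{thm:HW}
The fundamental group of a compact special cube complex is a retract of a finite index subgroup of a finitely generated right-angled Artin group.
\end{theorem}

Every finite index subgroup of $A$ contains a finite index normal subgroup $\G_0$ of $A$. The subgroup $\G=\bigcap_J\rho_J^{-1}(\G_0)\subset\G_0$ is again normal and of finite index. Since $\rho_I\rho_J=\rho_{I\cap J}$, it satisfies
\begin{equation}\label{eq:retract}
\rho_J(\G)\subset\G\qquad\text{for all }J\subset S.
\end{equation}
By Lemma \ref{lem:inherit} and Theorem \ref{thm:HW}, it suffices to prove the finiteness property for finite index normal subgroups of $A$ satisfying \eqref{eq:retract}. We fix such a subgroup $\G$ until the end of the proof of Theorem \ref{thm:finite}.

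Put $X=\tX/\G$ and $\Phi=A/\G$, and write $\bar x\in\Phi$ for the image of $x\in A$. The finite group $\Phi$ acts on $X$. Let $X_J\subset X$ be the image of the subcomplex $A_J$. For pairwise orthogonal $I_1,\dots,I_k$, multiplication gives a cubical map $X_{I_1}\x\dots\x X_{I_k}\to X$. We obtain a multilinear, graded commutative product of chains
$$
c_1\x\dots\x c_k\in C_*(X),\qquad c_i\in C_*(X_{I_i}).
$$
The boundary $d$ satisfies the Leibniz rule for this product, and
\begin{equation}\label{eq:equivariant}
c_1\x\dots\x\bar u c_i\x\dots\x c_k=\bar u\,(c_1\x\dots\x c_k)\qquad\text{for }u\in A_{I_i}.
\end{equation}

\begin{lemma}\label{lem:FJ}
For $J\subset S$, let $F^J_*\subset C_*(X)$ be the subcomplex spanned by the chains $g(c\x c')$, where $g\in\Phi$, $c$ is a $1$-cycle of $X_J$, and $c'\in C_{*-1}(X_{J^\perp})$. Then every cycle of $F^J_*$ represents a circular class.
\end{lemma}

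\begin{proof}
By \eqref{eq:retract} we have $X_{J\cup J^\perp}=X_J\x X_{J^\perp}$, and two translates of this subcomplex are equal or disjoint. So $F^J_*$ is a direct sum of copies of $Z_1(X_J)\otimes C_{*-1}(X_{J^\perp})$, where $Z_1$ denotes the $1$-cycles. Its homology is spanned by translates of products of a $1$-cycle with a class in $H_*(X_{J^\perp})$. The first factor is a combination of loops. The second is a rational combination of images of closed oriented manifolds, by \cite[Th\'eor\`eme III.4]{Thom}.
\end{proof}

Finally, fix a nonprincipal ultrafilter on $\N$. For a set $B$, its ultrapower $\up{B}$ consists of the sequences $(b_\nu)$ in $B$, two of them being identified when they agree for almost all $\nu$. Then $\up{\Q}$ is a field containing $\Q$. If $B$ is finite, then $\up{B}=B$. In particular $\up{C_*(X)}=C_*(X;\up{\Q})$, and there is a homomorphism $\up{A}\to\Phi$, $x\mapsto\bar x$, with kernel $\up{\G}$. We refer to elements of the ultrapower of a set of words or paths as \emph{long words} or \emph{long paths}. A long word has a well defined support in $S$. A construction performed for each $\nu$ with a bounded number of pieces has the same combinatorial pattern for almost all $\nu$, and therefore passes to the ultrapower.

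\section{Preferred paths}\label{sec:paths}

In this section we choose one geodesic between any two vertices of $\tX$. The choice is compatible with reversal, and two chosen geodesics that travel together are exactly parallel away from a bounded number of places.

We use the following standard facts about $\mathrm{CAT}(0)$ cube complexes; see \cite{Sa} and \cite[Section 2]{BHS}. Distances and geodesics refer to the $1$-skeleton.
\begin{enumerate}[label={\rm (C\arabic*)}]
\item\label{C1} The set $\cH(x,y)$ of hyperplanes separating two vertices is partially ordered: $h\prec h'$ if $h$ is disjoint from $h'$ and lies on the same side of it as $x$. Geodesics from $x$ to $y$ correspond to linear extensions of this order.
\item\label{C2} Two hyperplanes cross if and only if each side of one meets each side of the other. In $\tX$, crossing hyperplanes have adjacent labels.
\item\label{C3} Let $Q,Q'$ be convex subcomplexes, and let $\pi_Q$ be the nearest point projection. Then $\pi_Q(Q')$ is convex, and consists of the vertices of $Q$ at minimal distance from $Q'$. A hyperplane meets $\pi_Q(Q')$ if and only if it meets both $Q$ and $Q'$. For a closest pair $p\in Q$, $q\in Q'$, the set $\cH(p,q)$ consists of the hyperplanes separating $Q$ from $Q'$.
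\end{enumerate}

Fix a total order on $S$, and let $A_{<s}$ and $A_{\leq s}$ be generated by the elements $<s$ and $\leq s$, respectively. An \emph{$s$-layer} is a left coset of $A_{<s}$. The $s$-layers contained in a coset of $A_{\leq s}$ are the vertices of a tree, the Bass--Serre tree of the HNN extension with stable letter $s$. Its edges correspond to the hyperplanes with label $s$ that meet the coset. A geodesic with labels $\leq s$ projects onto a segment of this tree.

The group $A$ has a bi-invariant total order \cite{DT}. Let $\rho$ be the retraction onto $A_{<s}$. The map $xA_{<s}\mapsto x\rho(x)^{-1}$ embeds the set of $s$-layers in $A$, and turns the action of $a\in A$ into $k\mapsto ak\rho(a)^{-1}$. So we obtain an $A$-invariant total order on the $s$-layers, and we may say that one layer is \emph{higher} than another.

\begin{definition}\label{def:preferred}
A geodesic in $\tX$ is preferred if the following holds for every $s\in S$ and every subpath $\gamma$ with labels $\leq s$. Each hyperplane with label $<s$ that $\gamma$ crosses is crossed in the highest $s$-layer that is both visited by $\gamma$ and met by the hyperplane. A word is preferred if it is spelled by a preferred path.
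\end{definition}

Subpaths, reversals and translates of preferred paths are preferred.

\begin{proposition}\label{prop:preferred}
Any two vertices $x,y$ of $\tX$ are joined by a unique preferred path.
\end{proposition}

\begin{proof}
We use induction on the largest label $s$ in $\cH(x,y)$, the case $x=y$ being trivial. Let $h_1\prec\dots\prec h_m$ be the hyperplanes with label $s$ in $\cH(x,y)$. All geodesics from $x$ to $y$ visit the same $s$-layers $Q_0,\dots,Q_m$, and $Q_j$ lies between $h_j$ and $h_{j+1}$.

Let $h\in\cH(x,y)$ have label $<s$. If $h$ meets $Q_j$, then neither $h\prec h_j$ nor $h_{j+1}\prec h$ holds. Conversely, if neither holds, then by \ref{C1} some geodesic crosses $h$ inside $Q_j$. Hence $h$ meets $Q_j$ exactly for $j$ in the interval $[a(h),b(h)]$, where
$$
a(h)=\#\{i\mid h_i\prec h\},\qquad b(h)=m-\#\{i\mid h\prec h_i\}.
$$
Let $j(h)$ be the index of the highest layer in this interval. If $h\prec h'$, then $a(h)\leq a(h')$ and $b(h)\leq b(h')$. It follows that $j(h)\leq j(h')$, since otherwise both indices would lie in both intervals, and each of the two layers would be higher than the other.

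By \ref{C1}, there is therefore a geodesic that crosses each $h$ in $Q_{j(h)}$. This requirement determines the vertices where it enters and leaves each layer. Inside each layer we take the preferred path given by induction. The result is preferred: the condition for $s$ passes to subpaths, the conditions for smaller letters concern a single layer, and those for larger letters are empty. Every choice was forced, so the path is unique.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $Q_0,\dots,Q_m$ be a segment in a tree of $s$-layers. There is a set $\Omega\subset\{0,\dots,m\}$, containing $0$ and $m$, with at most $2|S|+2$ elements and with the following property.

Let $\gamma,\gamma'$ be preferred paths with labels $\leq s$, both going from $Q_0$ to $Q_m$, and let $i<j$ be consecutive elements of $\Omega$. Then the parts of $\gamma$ and $\gamma'$ from their last vertex in $Q_i$ to their first vertex in $Q_j$ spell the same word $w$. Moreover, the initial vertices $x,x'$ of these parts satisfy $x^{-1}x'\in A_{\supp(w)^\perp}$.
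\end{lemma}

\begin{proof}
We first describe $\pi_{Q_0}(Q_l)$. Take a closest pair $p\in Q_0$, $q\in Q_l$, and let $I$ be the set of generators $<s$ in $\supp(p^{-1}q)^\perp$. For $u\in A_I$, the pair $pu,qu$ is also closest. Conversely, if $p'\in\pi_{Q_0}(Q_l)$, then every hyperplane in $\cH(p,p')$ meets both layers, so it crosses every hyperplane in $\cH(p,q)$. Thus $\pi_{Q_0}(Q_l)=pA_I$.

These cosets decrease with $l$, because a geodesic from $Q_l$ to $Q_0$ passes through $Q_{l-1}$. So they take at most $|S|$ values. By \ref{C3}, if a hyperplane meets $Q_0$, then the indices of the layers that it meets form an interval $[0,b]$, and there are at most $|S|$ possibilities for $b$. The same holds at the end $Q_m$. Let $\Omega$ consist of $0$, $m$, and the index of the highest layer in each of these at most $2|S|$ intervals.

A hyperplane crossed by $\gamma$ inside a layer with index outside $\Omega$ meets neither $Q_0$ nor $Q_m$, so it separates them. Every hyperplane separating $Q_0$ from $Q_m$ is crossed by both $\gamma$ and $\gamma'$, in the same direction. If its label is not $s$, then both paths cross it in the same layer, by Definition \ref{def:preferred}. Hence the two parts in the statement, from $x$ to $y$ and from $x'$ to $y'$, cross the same hyperplanes in the same directions.

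Each of these hyperplanes separates $\{x,x'\}$ from $\{y,y'\}$. So a hyperplane in $\cH(x,x')$ is not one of them, and it separates $\{x,y\}$ from $\{x',y'\}$. By \ref{C2} it crosses all of them. Therefore $x^{-1}x'\in A_{\supp(w)^\perp}$, where $w$ is the word spelled from $x$ to $y$. The path spelling $w$ from $x'$ then crosses the same hyperplanes as the one from $x$, so it ends at $y'$. It is preferred, and by uniqueness it is the given part of $\gamma'$.
\end{proof}

\section{The complex of boxes}\label{sec:boxes}

An element of $\up{C_*(\tX)}$ may involve infinitely many cubes arranged in an arbitrary way. We are going to show that finite sums of products of long preferred words already form a resolution.

\begin{definition}\label{def:box}
Let $J\subset S$. A $k$-box over $J$ is a symbol $(x;w_1,\dots,w_k)$, where $x\in\up{A_J}$, and the sides $w_i$ are long preferred words whose supports lie in $J$ and are pairwise orthogonal. The $\Q$-vector space $D_k(J)$ is generated by the $k$-boxes, with the following relations:
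\begin{enumerate}[label={\rm (R\arabic*)}]
\item\label{R1} Interchanging two sides changes the sign.
\item\label{R2} If $w_1$ is the concatenation of $w$ and $w'$, then
$$
(x;w_1,w_2,\dots,w_k)=(x;w,w_2,\dots,w_k)+(xw;w',w_2,\dots,w_k).
$$
\item\label{R3} $(xw_1;w_1^{-1},w_2,\dots,w_k)=-(x;w_1,w_2,\dots,w_k)$.
\end{enumerate}
\end{definition}

By \ref{R2}, a box with an empty side is zero. Distinct sides commute, so the formula
$$
d(x;w_1,\dots,w_k)=\sum_{i=1}^k(-1)^{i-1}\big((xw_i;\dots,\widehat{w}_i,\dots)-(x;\dots,\widehat{w}_i,\dots)\big)
$$
respects the relations. It makes $D_*(J)$ a chain complex, with an action of $\up{A_J}$ by left translation, and with the augmentation $D_0(J)=\Q[\up{A_J}]\to\Q$. For $J'\subset J$ there is an evident chain map $D_*(J')\to D_*(J)$, which we omit from the notation.

For each $\nu$, the sides of a box span a product of paths in $\tX$, and hence a cubical chain. This defines an equivariant chain map, the \emph{realisation},
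$$
D_*(J)\to\up{C_*(\tX)},\qquad z\mapsto|z|.
$$

Let $w$ be a long preferred word with support in $J$, and put $J_w=J\cap\supp(w)^\perp$. Inserting $w$ as the first side gives a linear map $D_k(J_w)\to D_{k+1}(J)$, $y\mapsto w\x y$, and
\begin{equation}\label{eq:prism}
d(w\x y)=wy-y-w\x dy.
\end{equation}

\begin{lemma}\label{lem:normal}
Let $s$ be the largest element of $J\neq\emptyset$. Every $z\in D_k(J)$ is a finite sum
\begin{equation}\label{eq:normal}
z=\sum_\alpha x_\alpha(w_\alpha\x y_\alpha)+\sum_\beta x_\beta z_\beta,
\end{equation}
where $s\in\supp(w_\alpha)$, $y_\alpha\in D_{k-1}(J_{w_\alpha})$ and $z_\beta\in D_k(J\setminus\{s\})$, and such that:
\begin{enumerate}[label={\rm (\roman*)}]
\item for almost all $\nu$, no hyperplane with label $s$ is crossed by two of the paths spelling $w_\alpha$ from $x_\alpha$;
\item the cosets $x_\beta\,\up{A_{J\setminus\{s\}}}$ are distinct.
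\end{enumerate}
\end{lemma}

\begin{proof}
Write $z$ as a combination of finitely many boxes. We work at each index $\nu$ and make a bounded number of cuts using \ref{R2}.

A box has at most one side containing $s$. If it has one, we put that side first by \ref{R1}. The path spelling it from the corner of the box projects to a segment in the tree of $s$-layers of $A_{\leq s}$. Mark the endpoints of all these segments and of their pairwise intersections. Cut each path where it enters and where it leaves a marked layer. The pieces inside a layer give boxes without the letter $s$. Any two of the other pieces project to segments that coincide or have no common edge. By \ref{R3}, we may assume that pieces over the same segment run in the same direction.

Now cut again at the layers provided by Lemma \ref{lem:parallel} for each of these segments. Over each resulting segment $\alpha$, all boxes have the same first side $w_\alpha$, and their corners lie in one coset $x_\alpha A_{J_{w_\alpha}}$. Their other sides have support in $J_{w_\alpha}$. So together they form a term $x_\alpha(w_\alpha\x y_\alpha)$. We group the boxes without the letter $s$ according to the coset of $A_{J\setminus\{s\}}$ that contains them.

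The number of cuts is bounded in terms of $|S|$ and the initial number of boxes. Hence the decomposition passes to the ultrapower.
\end{proof}

\begin{theorem}\label{thm:acyclic}
For every $J\subset S$, the realisation is injective on $D_*(J)$, and the augmented complex $D_*(J)\to\Q$ is exact.
\end{theorem}

\begin{proof}
We use induction on $|J|$. For $J=\emptyset$ the complex is $\Q$ in degree zero. Otherwise, write $z\in D_k(J)$ as in \eqref{eq:normal}. Note that $s\notin J_{w_\alpha}$, so the inductive hypothesis applies to $J_{w_\alpha}$ as well as to $J\setminus\{s\}$.

For each $\alpha$ and almost each $\nu$, choose an edge $e_\alpha$ with label $s$ on the path spelling $w_\alpha$ from $x_\alpha$, and let $h_\alpha$ be its hyperplane. By (i), only the term with index $\alpha$ contains cubes dual to $h_\alpha$. These cubes form the product of $e_\alpha$ with a translate of $|y_\alpha|$.

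If $|z|=0$, it follows that $|y_\alpha|=0$, so $y_\alpha=0$ by induction. By (ii) we then have $|z_\beta|=0$, so $z_\beta=0$. This proves injectivity.

Exactness in degree zero follows from Proposition \ref{prop:preferred}. Let $z$ be a cycle of degree $k\geq1$. If $k\geq2$, the cubes of $d|z|$ dual to $h_\alpha$ form, up to sign, the product of $e_\alpha$ with a translate of $|dy_\alpha|$. Thus $dy_\alpha=0$ by injectivity. If $k=1$, the augmentation of $y_\alpha$ is, up to sign, the algebraic intersection number of the cycle $|z|$ with $h_\alpha$. This is zero because $h_\alpha$ separates $\tX$. In both cases, induction gives $y'_\alpha\in D_k(J_{w_\alpha})$ with $dy'_\alpha=y_\alpha$.

By \eqref{eq:prism}, the cycle
$$
z+\sum_\alpha d\big(x_\alpha(w_\alpha\x y'_\alpha)\big)
$$
is a sum of translates of elements of $D_k(J\setminus\{s\})$. Group them by cosets of $\up{A_{J\setminus\{s\}}}$. Distinct cosets have disjoint realisations, so each group is a translate of a cycle, again by injectivity. Each of these cycles is a boundary by induction.
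\end{proof}

\section{Derivatives of paths}\label{sec:derivatives}

Let $\delta$ be a derivation of the field $\up{\Q}$. It vanishes on $\Q$. Applied to coefficients, it gives a $\Q$-linear chain map of $C_*(X;\up{\Q})$ that commutes with $\Phi$ and satisfies the Leibniz rule for the product $\x$.

A long edge path $\gamma$ in the finite complex $X$ has a chain $[\gamma]\in C_1(X;\up{\Q})$. The boundary of this chain has coefficients in $\Z$, so \emph{$\delta[\gamma]$ is a cycle}. The aim of this section is to split this cycle according to the letters used by $\gamma$, without losing additivity. We denote by $\supp(\gamma)$ the set of labels of $\gamma$, and by $\gamma^{-1}$ its reversal.

\begin{proposition}\label{prop:zeta}
There are cycles $\zeta_J(\gamma)\in C_1(X;\up{\Q})$, for $J\subset S$ and long edge paths $\gamma$ in $X$, such that:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\sum_J\zeta_J(\gamma)=\delta[\gamma]$;
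\item $\zeta_J(\gamma\gamma')=\zeta_J(\gamma)+\zeta_J(\gamma')$ for every concatenation $\gamma\gamma'$;
\item $\zeta_J(\gamma)$ is supported on edges of $\gamma$ with labels in $J$, and it is zero unless $J\subset\supp(\gamma)$;
\item $\zeta_J(\gamma^{-1})=-\zeta_J(\gamma)$, and $\zeta_J(g\gamma)=g\,\zeta_J(\gamma)$ for $g\in\Phi$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. Let $\mathcal E$ be the finite set of edges of $X$, each taken with both directions. A path is a sequence in $\mathcal E$, and backtracking is allowed. We write finite lists of paths as formal sums. A \emph{position} in a list is an occurrence of an element of $\mathcal E$ in one of its paths.

A \emph{matching} from a list $a$ of ordinary paths to a list $b$ is a bijection between their positions that preserves the element of $\mathcal E$. A \emph{cut} of the matching is an ordered pair of consecutive positions in a path of $a$ whose image is not such a pair in $b$. The first lemma is the familiar first return argument for interval exchanges.

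\begin{lemma}\label{lem:cancel}
If there is a matching from $a+c$ to $b+c$ with at most $m$ cuts, then there is a matching from $a$ to $b$ with at most $m$ cuts.
\end{lemma}

\begin{proof}
Let $\varphi$ be the given matching. Starting from a position $p$ of $a$, apply $\varphi$ repeatedly as long as the result lies in $c$. Since $\varphi$ is injective and the lists are finite, we reach a position $\psi(p)$ of $b$, and different starting positions have disjoint trajectories. So $\psi$ is a matching from $a$ to $b$.

Two consecutive positions of $a$ remain consecutive until they reach $b$, unless at some stage they form a cut of $\varphi$. As the trajectories are disjoint, each cut of $\varphi$ is met by at most one such pair.
\end{proof}

Let $V$ be the $\Q$-vector space generated by symbols $\langle\gamma\rangle$, one for each long path, with the relations $\langle\gamma\gamma'\rangle=\langle\gamma\rangle+\langle\gamma'\rangle$. For $E\subset\mathcal E$, let $V_E$ be the span of the long paths that use only elements of $E$. In particular $V_\emptyset=0$.

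\begin{lemma}\label{lem:split}
There is a decomposition $V=\bigoplus_{E\subset\mathcal E}U_E$ such that $V_E=\bigoplus_{E'\subset E}U_{E'}$ for all $E$.
\end{lemma}

\begin{proof}
For finite lists of long paths, write $a\sim b$ if the paths can be cut into finitely many pieces so that the two lists of nonconstant pieces agree up to order. Equivalently, for some $m$ and almost all $\nu$ there is a matching with at most $m$ cuts. Taking common refinements shows that $\sim$ is an equivalence relation. The classes form a commutative monoid, and $V$ is its group completion tensored with $\Q$. This monoid is cancellative by Lemma \ref{lem:cancel}. Hence, if $a$ and $b$ define the same element of $V$, then $ka\sim kb$ for some integer $k\geq1$.

We claim that, for every $E$ and every family $\mathcal F$ of subsets of $\mathcal E$,
\begin{equation}\label{eq:distributive}
V_E\cap\sum_{F\in\mathcal F}V_F=\sum_{F\in\mathcal F}V_{E\cap F}.
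\end{equation}
The inclusion $\supset$ is clear. Let $v$ lie in the left hand side. After multiplying $v$ by a positive integer, we may write $v=a-b=a'-b'$ with $a+b'\sim b+a'$. Here $a,b$ are lists of paths in $E$, and each path of $a'$ or $b'$ lies in some $F\in\mathcal F$. Cut the four lists into matching pieces. The pieces of $a$ matched with pieces of $b$ cancel in $a-b$. Every other piece of $a$ or $b$ equals a piece of $a'$ or $b'$, so it lies in some $E\cap F$. This proves \eqref{eq:distributive}.

Choose $U_E$ to be a complement of $\sum_{E'\subsetneq E}V_{E'}$ in $V_E$. By induction, $V_E=\sum_{E'\subset E}U_{E'}$. Suppose that $\sum u_E=0$ with $u_E\in U_E$ not all zero, and take $E$ maximal with $u_E\neq0$. Then $u_E$ lies in $V_E\cap\sum_{F\not\supset E}V_F$. By \eqref{eq:distributive} it lies in $\sum_{E'\subsetneq E}V_{E'}$, which is a contradiction. So the sum is direct.
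\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeta}]
The rule $\langle\gamma\rangle\mapsto\delta[\gamma]$ defines a $\Q$-linear map $\eta$ from $V$ to the $1$-cycles of $C_*(X;\up{\Q})$. It takes $V_E$ to cycles supported on $E$. Let $\langle\gamma\rangle_E$ be the component of $\langle\gamma\rangle$ in $U_E$. By Lemma \ref{lem:split}, this component is zero unless $\gamma$ uses every element of $E$. Put
$$
\zeta'_J(\gamma)=\sum_E\eta(\langle\gamma\rangle_E),
$$
where the sum runs over the sets $E$ whose set of labels is exactly $J$. These cycles satisfy (i), (ii) and (iii). So do the averages
$$
\zeta_J(\gamma)=\frac1{2|\Phi|}\sum_{g\in\Phi}g^{-1}\big(\zeta'_J(g\gamma)-\zeta'_J(g\gamma^{-1})\big),
$$
which also satisfy (iv).
\end{proof}

\section{The finiteness theorem}\label{sec:finite}

We now combine the two constructions. Write $D_*=D_*(S)$. For a long word $w$, let $[w]$ and $\zeta_J(w)$ be the chains associated with the long path in $X$ that spells $w$ from the vertex $\bar 1$. Both are supported in $X_{\supp(w)}$. Realisation followed by the projection to $X$ is the $\up{\G}$-invariant chain map
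$$
p\colon D_*\to C_*(X;\up{\Q}),\qquad p(x;w_1,\dots,w_k)=\bar x\,([w_1]\x\dots\x[w_k]).
$$

\begin{proposition}\label{prop:leibniz}
For every derivation $\delta$ of $\up{\Q}$, there are $\up{\G}$-invariant, $\Q$-linear chain maps $\Delta_J\colon D_*\to F^J_*\otimes\up{\Q}$, for $J\subset S$, such that $\delta\circ p=\sum_J\Delta_J$.
\end{proposition}

\begin{proof}
Define $\Delta_J=0$ on $D_0$, and
$$
\Delta_J(x;w_1,\dots,w_k)=\sum_{i=1}^k\bar x\,\big([w_1]\x\dots\x\zeta_J(w_i)\x\dots\x[w_k]\big).
$$
This depends on $x$ only through $\bar x$, and it respects \ref{R1}. By Proposition \ref{prop:zeta},
$$
\zeta_J(ww')=\zeta_J(w)+\bar w\,\zeta_J(w'),\qquad \bar w\,\zeta_J(w^{-1})=-\zeta_J(w),
$$
and the same identities hold for $[w]$. Together with \eqref{eq:equivariant}, they show that \ref{R2} and \ref{R3} are respected.

We have $d\zeta_J(w)=0$ and $d[w]=\bar w-\bar 1$. Hence $d\Delta_J$ and $\Delta_Jd$ both take the box to
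$$
\sum_{i\neq j}(-1)^{j-1}\,\bar x(\bar w_j-\bar 1)\,c_{ij},
$$
where $c_{ij}$ is obtained from $[w_1]\x\dots\x[w_k]$ by replacing the factor $[w_i]$ with $\zeta_J(w_i)$ and omitting the factor $[w_j]$. So $\Delta_J$ is a chain map. The equality $\delta\circ p=\sum_J\Delta_J$ follows from the Leibniz rule and Proposition \ref{prop:zeta}(i).

It remains to locate the image. Let $I=\supp(w_i)$. The $i$-th term in the definition of $\Delta_J$ is zero unless $J\subset I$. In that case $\zeta_J(w_i)$ is a cycle in $X_I$ with labels in $J$, so it is a sum of translates of cycles of $X_J$ by elements of $A_I$. The product of the other factors is a chain in $X_{I^\perp}\subset X_{J^\perp}$. By \eqref{eq:equivariant}, the term lies in $F^J_*\otimes\up{\Q}$.
\end{proof}

\begin{theorem}\label{thm:finite}
Every virtually compact special group has the finiteness property.
\end{theorem}

\begin{proof}
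By Section \ref{sec:circular}, it is enough to treat our fixed group $\G=\pi_1(X)$. Suppose that the property fails for a finite connected complex $P$ and a class $z\in H_N(P)$. Since $H_N(X)$ is finite dimensional, there are a linear form $\omega\colon H_N(X)\to\Q$ vanishing on $L_N(X)$, and based cellular maps $f_\nu\colon P\to X$, such that the numbers $t_\nu=\omega(f_{\nu*}z)$ are pairwise distinct.

A nonzero polynomial has finitely many roots, so $t=(t_\nu)\in\up{\Q}$ is transcendental over $\Q$. Derivations extend along field extensions in characteristic zero. Hence there is a derivation $\delta$ of $\up{\Q}$ with $\delta(t)=1$.

Let $G=\pi_1(P)$. The maps $f_\nu$ induce a homomorphism $G\to\up{\G}$, through which $G$ acts on $D_*$ and on $\up{C_*(\tX)}$. The complex $C_*(\widetilde P)$ is free over $\Q G$, and $D_*$ is a resolution of $\Q$ by Theorem \ref{thm:acyclic}. So there is an equivariant chain map
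$$
\tau\colon C_*(\widetilde P)\to D_*
$$
preserving the augmentations. We compare its realisation with the equivariant chain map $C_*(\widetilde P)\to\up{C_*(\tX)}$ given by the lifts of the maps $f_\nu$. The complex $\up{C_*(\tX)}$ is a resolution of $\up{\Q}$, and both maps cover the inclusion $\Q\subset\up{\Q}$. Therefore they are equivariantly chain homotopic.

The maps $p\tau$ and $\Delta_J\tau$ are $G$-invariant, so they descend to chain maps on $C_*(P)$. By the comparison just made, $(p\tau)_*z\in H_N(X;\up{\Q})$ is the class given by the sequence $(f_{\nu*}z)$. Extend $\omega$ linearly over $\up{\Q}$. It commutes with $\delta$ because it has rational coefficients. Thus Proposition \ref{prop:leibniz} gives
$$
1=\delta(t)=\omega\big((\delta p\tau)_*z\big)=\sum_J\omega\big((\Delta_J\tau)_*z\big).
$$
By Lemma \ref{lem:FJ}, each class $(\Delta_J\tau)_*z$ lies in $L_N(X)\otimes\up{\Q}$. So the right hand side is zero, which is a contradiction.
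\end{proof}

A closed manifold is homotopy equivalent to a finite complex, so this proves the first part of Theorem \ref{thm:A}. The second part is the next result.

\begin{corollary}\label{cor:seminorm}
Let $\G$ be any virtually compact special group and let $N\geq1$. Every finite functorial seminorm vanishes on $L_N(B\G)\otimes\R$, and one of them vanishes on no other class of $H_N(B\G;\R)$.
\end{corollary}

\begin{proof}
A self-map of degree $2$ shows that every finite functorial seminorm vanishes on $[S^1\x Y]$. The first claim follows by functoriality and the triangle inequality.

The space $H_N(B\G)$ is finite dimensional. Choose linear forms $\omega_1,\dots,\omega_r$ on it whose common kernel is $L_N(B\G)$, and put
$$
v(M'):=\max\big\{|\omega_i(f_*[M'])| \,\big|\, 1\leq i\leq r,\ f\colon M'\to B\G\big\}.
$$
This number is finite by Theorem \ref{thm:finite}. Moreover $|\deg(h)|\,v(M')\leq v(M'')$ for every map $h\colon M''\to M'$ in $\Mfd_N$. By \cite[Theorem 4.2]{CL}, the formula
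$$
\|\alpha\|:=\inf\Big\{\sum_j|a_j|\,v(M_j)\,\Big|\,\alpha=\sum_ja_jf_{j*}[M_j],\ a_j\in\R,\ M_j\in\Mfd_N\Big\}
$$
defines a finite functorial seminorm on the homology of all spaces. For $\alpha\in H_N(B\G;\R)$ it satisfies $\|\alpha\|\geq|\omega_i(\alpha)|$ for every $i$.
\end{proof}

\begin{remark}
For the complex $X$, the proof of Theorem \ref{thm:finite} gives finiteness modulo the span of the cycles of the subcomplexes $F^J_*$. All integer multiples of a class $f_*[S^1\x Y]$ come from a single manifold, so that span is the whole of $L_N(X)$. Thus $L_N(X)$ can be computed by linear algebra. On the other hand, the proof gives no explicit bound for the number of cosets.
\end{remark}

\section{Aspherical manifolds and connected sums}\label{sec:manifolds}

In this section we apply Theorem \ref{thm:finite} to mapping degrees. The first step is to see when a top dimensional class can be circular.

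\begin{lemma}\label{lem:centre}
Let $B$ be a connected aspherical space of the homotopy type of a CW-complex, such that $H_N(B')=0$ for every connected covering $B'$ with infinitely many sheets. If $L_N(B)\neq0$, then some finite index subgroup of $\pi_1(B)$ has nontrivial centre.
\end{lemma}

\begin{proof}
Choose $f\colon S^1\x Y\to B$ with $f_*[S^1\x Y]\neq0$. The image of $\pi_1(f)$ has finite index, since otherwise $f$ would lift to a covering with $H_N=0$. The circle gives a central element of this image. If that element were trivial, asphericity would allow us to factor $f$ through $Y$ up to homotopy, and $f_*[S^1\x Y]$ would vanish.
\end{proof}

\begin{theorem}\label{thm:aspherical}
Let $M\in\Mfd_N$ be aspherical, with virtually compact special fundamental group. Then the four conditions of Theorem \ref{thm:B} are equivalent. If they fail, there are integers $m,r\geq1$ such that $M$ has a self-map of degree $\pm k^r$ for every positive integer $k\equiv1\pmod m$.
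\end{theorem}

\begin{proof}
Condition (3) says that $L_N(M)=0$. So (4) implies (3) by Lemma \ref{lem:centre}, and (3) implies (1) by Theorem \ref{thm:finite}. Clearly (1) implies (2). It remains to construct the self-maps when (4) fails. We follow the argument of Epstein and Shub for flat manifolds \cite{ES}.

The group $\G=\pi_1(M)$ is torsion-free, so a nontrivial central element of a finite index subgroup has nontrivial powers in every smaller finite index subgroup. Hence there is a finite index normal subgroup $\G_1$, which is the fundamental group of a compact special cube complex, with centre $Z\neq1$. The subgroup $Z$ is normal in $\G$. Since $\G_1$ acts freely and cocompactly on a $\mathrm{CAT}(0)$ space, $Z\cong\Z^r$ for some $r\geq1$, and $Z$ is a direct factor of a finite index subgroup $\G_2\subset\G_1$ \cite[II.7.6 and II.6.12]{BH}.

Let $e\in H^2(\G/Z;Z)$ be the class of the extension $\G$, and let $m=[\G:\G_2]$. The class $e$ restricts to zero on $\G_2/Z$, so $me=0$. If $k\equiv1\pmod m$, then $ke=e$. Hence multiplication by $k$ on $Z$ extends to an endomorphism of $\G$ that induces the identity on $\G/Z$. This endomorphism is injective, and its image has index $k^r$. It is realised by a self-map of $M$ that lifts to a homotopy equivalence onto a covering with $k^r$ sheets. That self-map has degree $\pm k^r$.
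\end{proof}

Theorem \ref{thm:finite} also applies to manifolds with arbitrarily complicated fundamental group, provided that they map suitably to a special cube complex. We illustrate this with the reflection construction of Davis \cite{Da}.

Let $W$ be a compact connected oriented $N$-manifold, $N\geq2$, with connected boundary. Let $K$ be a flag PL triangulation of $\partial W$, with $l$ vertices. Reflecting $W$ in the cells dual to these vertices gives a manifold $M(W,K)\in\Mfd_N$, made of $2^l$ copies of $W$. If we use the cone on $K$ in place of $W$, we obtain the real moment-angle complex $\cR_K\subset[-1,1]^l$. This is a compact special cube complex: sending each edge to the generator of its coordinate direction is a local isometry to the Salvetti complex of the $1$-skeleton of $K$. Its fundamental group has finite index in the right-angled Coxeter group of $K$. We say that $K$ is a \emph{suspension} if it is a simplicial join $S^0*K'$.

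\begin{corollary}\label{cor:reflection}
If $K$ is not a suspension, then $M(W,K)$ is strongly inflexible. For a flag PL sphere $K$, the manifold $\cR_K$ is strongly inflexible if and only if $K$ is not a suspension.
\end{corollary}

\begin{proof}
Assume that $K$ is not a suspension. Then each irreducible factor of its Coxeter group is either $\Z/2$, or infinite and not affine. Finite index subgroups of an irreducible, infinite, nonaffine Coxeter group have trivial centre \cite{Qi}. Since $\pi_1(\cR_K)$ is torsion-free, all its finite index subgroups have trivial centre.

The links in $\cR_K$ are connected manifolds. So removing the vertices from a connected covering of $\cR_K$ leaves a connected $N$-manifold, and a covering with infinitely many sheets carries no nonzero $N$-cycle. By Lemma \ref{lem:centre}, $L_N(\cR_K)=0$.

A map from $W$ to the cone on $K$ that is the identity on the boundary induces a map $M(W,K)\to\cR_K$. It takes the fundamental class to a nonzero class. By Theorem \ref{thm:finite}, only finitely many multiples of that class are images of the fundamental class of a given $M'\in\Mfd_N$. Hence $\deg(M',M(W,K))$ is finite.

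For a sphere $K$ we take $W$ to be a disc, so that $M(W,K)=\cR_K$. If $K=S^0*K'$, then $\cR_K=S^1\x\cR_{K'}$ is not inflexible.
\end{proof}

For many spheres, such as barycentric subdivisions, Gaifullin showed that finite covers of $\cR_K$ dominate all manifolds of the same dimension \cite{Ga}. Then the simplicial volume is positive, and the conclusion above is classical. The following examples are of the opposite kind.

\begin{example}\label{ex:flip}
Let $N\geq3$. Take $N-1$ copies of the product of a hexagon with $[0,1]^{N-2}$. In each copy, two opposite sides of the hexagon give two facets that are cubes. Identify both facets with $[0,1]^{N-1}$, so that in the $i$-th copy the side of the hexagon is the $i$-th coordinate. Glue the copies in a row along these facets, and merge the facets that continue each other across a gluing. We obtain a simple cell. Its dual sphere $K$ is flag, since it is a connected sum of flag spheres along vertex links.

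The two end facets are disjoint, and every other facet is disjoint from one of them. So $K$ is not a join, and $\cR_K$ is strongly inflexible by Corollary \ref{cor:reflection}. On the other hand, $\cR_K$ is glued along incompressible tori from products of a compact surface with $T^{N-2}$. Its simplicial volume is therefore zero \cite{Gro82}. For $N=3$ it is a graph manifold, and we recover a case of \cite{DW}.
\end{example}

We finish with the analogue of the main theorem of \cite{DSW}.

\begin{corollary}\label{cor:sums}
Let $M_1,\dots,M_n\in\Mfd_N$, $N\geq3$, be aspherical, with virtually compact special fundamental groups. Then $M_1\#\dots\#M_n$ is strongly inflexible if and only if some $M_i$ is strongly inflexible.
\end{corollary}

\begin{proof}
The connected sum maps with degree one to each summand, which proves one implication. Suppose that no $M_i$ is strongly inflexible, and let $m_i,r_i$ be given by Theorem \ref{thm:aspherical}. Put $k=1+\prod m_i$ and $r=\prod r_i$. By composing self-maps, we see that the infinite set $\mathcal D=\{k^{2jr}\mid j\geq1\}$ is contained in every $\deg(M_i)$.

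By induction, it is enough to prove the following. If $\mathcal D\subset\deg(B'_i,B_i)$ for manifolds $B'_i,B_i\in\Mfd_N$, $i=1,2$, then $\mathcal D\subset\deg(B',B_1\#B_2)$ for some $B'\in\Mfd_N$.

After taking the connected sum of $B'_i$ with a fixed number of copies of $S^1\x S^{N-1}$, we can realise every degree in $\mathcal D$ by a map $B'_i\to B_i$ that is surjective on fundamental groups. Since $N\geq3$, a theorem of Hopf shows that such a map is homotopic to one for which some point has exactly one preimage \cite{BS}. Remove small balls around that point and around its preimage. After a radial retraction, the map takes the boundary sphere to the boundary sphere, with the same degree as before. Self-maps of $S^{N-1}$ of equal degree are homotopic. So two maps with the same degree in $\mathcal D$ glue to a map $B'_1\#B'_2\to B_1\#B_2$ of that degree.
\end{proof}

\end{document}
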